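\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\al}{{\alpha}}
\newcommand{\eps}{{\epsilon}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\xx}{{\mathbf x}}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[The arctic curve for Aztec rectangles via two averages]{The arctic curve for Aztec rectangles with defects via two exact averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco and Guitter used the Tangent Method to predict the arctic curve of domino tilings of large Aztec rectangles with boundary defects, weighted by two parameters $\gamma$ and $q$. We give a short rigorous proof of their formula. One determinant identity gives the averages of a polynomial attached to each row of the tiling and of its reciprocal. Markov's inequality turns these averages into a limit shape, and the maximum principle identifies its liquid region. All portions of the curve are obtained at once.
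\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A random domino tiling of a large domain typically splits into frozen regions, where one type of domino prevails, and a liquid region, where the types mix. The interface is called the arctic curve. The first example was the circle found in \cite{JPS} for the Aztec diamond, and a general theory based on the limit shape of the height function was developed in \cite{CKP,KO}.

The Tangent Method of Colomo and Sportiello \cite{CS} predicts such curves from the behavior of a single displaced path. Di Francesco and Guitter \cite{DFG} applied it to Aztec rectangles with an arbitrary distribution of defects along one side, with a weight $\gamma$ for one type of domino and a volume weight $q$. Their main result \cite[Theorem 5.4]{DFG} is a parametrization of the arctic curve. Its derivation involves an LU decomposition, a variational problem for geodesics and a saddle point in four variables, and it rests on the unproved assumption that the displaced path leaves the arctic curve tangentially. It gives one portion of the curve, and the others are added following \cite{DFG1,DFG2,DR}. Rigorous results are available for $q=1$, by Schur generating functions \cite{BK}, and for the lozenge case $\gamma=0$ with polygonal boundary, by dynamical loop equations \cite{GH}.

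The purpose of this paper is to prove the formula of \cite{DFG} by a more elementary route. To each row of the tiling we attach a polynomial $P$ whose zeros record the positions of the paths. The coefficients of $P$ and the moments of $1/P$ have explicit averages. These give upper bounds on $\E P(z)$ and $\E[1/P(z)]$ which are reciprocal to exponential order, so that $\log P(z)$ must concentrate. No correlation kernel, steepest descent, variance computation or variational principle is needed. From the literature we use only textbook complex analysis.

The paper is organized as follows. Section~\ref{sec:model} defines the model and its liquid region. Section~\ref{sec:averages} computes the two averages (Theorem~\ref{thm:averages}), and Section~\ref{sec:shape} deduces the limit shape (Theorem~\ref{thm:lln}). In Section~\ref{sec:arctic} we find the liquid region (Theorem~\ref{thm:liquid}) and prove the formula for its boundary (Theorem~\ref{thm:main}). Section~\ref{sec:examples} contains two examples, and Section~\ref{sec:conclusion} compares the argument with earlier work.

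\section{Weighted tilings and their liquid region}\label{sec:model}

\subsection{Definition of the model}
We use the path formulation of \cite[Section 2]{DFG}. Fix integers $0=a_0<a_1<\dots<a_n=m$; the other integers of $[0,m]$ are the defects. A tiling corresponds to a family of $N=n+1$ vertex-disjoint paths in $\Z^2$, the $i$-th going from $(a_i,0)$ to $(0,i)$. A step starting at abscissa $u$ is one of the following:
\[
\text{left }(-1,0),\ \text{weight }1;\qquad
\text{up }(0,1),\ \text{weight }q^{2u};\qquad
\text{diagonal }(-1,1),\ \text{weight }\gamma q^{2u-1}.
\]
The four types of dominoes correspond to the three steps and to unvisited vertices. The probability of a configuration is proportional to the product of its step weights.

\subsection{Scaling limit}
Fix $\gamma>0$ and $\qq>0$ with $\qq\neq1$, and set
\[
q=\qq^{1/n},\qquad \beta=2\log\qq,\qquad \eps=\operatorname{sgn}\beta,\qquad p=q^2=e^{\beta/n}.
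\]
Let $a_i=\lfloor n\,\al(i/n)\rfloor$, where $\al:[0,1]\to[0,\mu]$ is any function with $\al(0)=0$, $\al(1)=\mu$ and $\al(\sigma)-\sigma$ nondecreasing. The image of Lebesgue measure under $\al$ has a density $\rho_0\le1$. As in \cite{DFG}, we put
\[
\xx(t)=\exp\Big(-\beta\int_0^1\frac{t\,d\sigma}{t-e^{\beta\al(\sigma)}}\Big),
\]
and we attach to a rescaled point $(x,y)$ the coordinates $X=e^{\beta x}$, $Y=e^{\beta y}$.

\begin{defn}
The function $\al$ is \emph{regular} if $[0,1]$ is a finite union of closed intervals such that, in the interior of each, $\al$ agrees with a function which is differentiable on the closed interval, with derivative either identically $1$ or everywhere $>1$.
\end{defn}

Jumps are allowed, so this covers the generic, freezing and fully frozen boundaries of \cite[Section 6]{DFG}. Regularity is used only in Theorem~\ref{thm:main}(b), where it cannot be dropped (Section~\ref{sec:degenerate}).

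\subsection{Height function}
For $k\le i\le n$, let $a_i^{(k)}$ be the abscissa at which the $i$-th path first visits row $k$. Thus $a^{(k)}$ has $N-k$ entries and $a^{(0)}=a$. The height function is
\[
H_n(u,k)=\#\{i:\ a_i^{(k)}\ge u\}.
\]
It drops by $0$ or $1$ when $u$ or $k$ increases by $1$. Inside the rectangle, the drops in $u$ count up and diagonal steps, and the drops in $k$ count left and diagonal steps.

We shall see that $n^{-1}H_n(\lfloor nx\rfloor,\lfloor ny\rfloor)$ converges to a deterministic Lipschitz function $H$ on $\R\times[0,1]$. Its \emph{slope} $-\nabla H$ lies in $[0,1]^2$. At most one step leaves each vertex, so the slope is a corner of this square exactly when one type of domino has density $1$. Such a slope is called \emph{frozen}.

\begin{defn}
The \emph{liquid region} $\LL$ is the largest open subset of $\R\times(0,1)$ on which $H$ is $C^1$ with slope in $(0,1)^2$. The \emph{arctic curve} is $\partial\LL$.
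\end{defn}

\section{Two exact averages}\label{sec:averages}

\subsection{Summing over one row}
Suppose that the paths enter some row at $b_0<\dots<b_M$. The first one ends on this row. The others leave it from abscissas $u_i$ and enter the next row at $b_i'$. The constraints are
\[
b_{i-1}<u_i\le b_i,\qquad b_i'\in\{u_i,u_i-1\},\qquad b_1',\dots,b_M'\ \text{distinct},
\]
and the weight is $\prod_i p^{u_i}(\gamma/q)^{u_i-b_i'}$. Let $W(b,b')$ be the sum of these weights over $u$. For a list $\lambda$ of real exponents $>-1$, set
\[
D_\lambda(b)=\det\big(p^{\lambda_jb_i}\big)_{i,j},\qquad
\kappa(s)=\frac{1+\gamma q^{-1}p^{-s}}{1-p^{-s-1}} .
\]
Write $\lambda^+=(0,\lambda_1+1,\dots,\lambda_M+1)$.

\begin{lemma}\label{lem:row}
We have $\sum_{b'}W(b,b')D_\lambda(b')=D_{\lambda^+}(b)\prod_{j=1}^M\kappa(\lambda_j)$.
\end{lemma}

\begin{proof}
The determinant vanishes when two $b_i'$ coincide, so we may drop the distinctness constraint and sum each row of the determinant separately. The entry $(i,j)$ becomes
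\[
\sum_{b_{i-1}<u\le b_i}p^u\big(p^{\lambda_ju}+\gamma q^{-1}p^{\lambda_j(u-1)}\big)
=\kappa(\lambda_j)\big(p^{(\lambda_j+1)b_i}-p^{(\lambda_j+1)b_{i-1}}\big).
\]
Subtracting consecutive rows in $D_{\lambda^+}(b)$ gives the determinant of these differences.
\end{proof}

Let $\Delta=D_{(0,1,\dots,M-1)}$ be the Vandermonde determinant, and let $S_\lambda=D_\lambda/\Delta$. Apply the lemma with $\lambda=(0,\dots,M-1)$. By induction from the top row, the total weight of all continuations of $a^{(k)}$ is a constant times $\Delta(a^{(k)})$. Hence the rows form a Markov chain with transition probabilities proportional to $W(b,b')\Delta(b')$. If $a^{(k+1)}$ has $M$ entries, the lemma gives
\begin{equation}\label{eq:step}
\E\big[S_\lambda(a^{(k+1)})\,\big|\,a^{(k)}\big]=S_{\lambda^+}(a^{(k)})\prod_{j=1}^M\frac{\kappa(\lambda_j)}{\kappa(j-1)} .
\end{equation}

\subsection{The row polynomial and its reciprocal}
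Let $M=N-k$, and define
\[
P_k(z)=\prod_{i=k}^n\big(z+p^{a_i^{(k)}}\big)=\sum_{j=0}^MA_j^{(k)}z^j,\qquad
B_j^{(k)}=\int_0^\infty\frac{z^j\,dz}{P_k(z)} .
\]

\begin{thm}\label{thm:averages}
With $K(j)=\kappa(j)\kappa(j+1)\cdots\kappa(j+k-1)$, we have
\begin{align*}
\E A_j^{(k)}&=\frac{K(M)}{K(j)}\,A^{(0)}_{j+k}\qquad(0\le j\le M),\\
\E B_j^{(k)}&=\frac{K(j)}{K(M-1)}\,B^{(0)}_{j+k}\qquad(0\le j\le M-2).
\end{align*}
\end{thm}

\begin{proof}
Expanding a Vandermonde determinant with one extra variable $-z$ shows that $A_j^{(k)}=S_\lambda(a^{(k)})$, where $\lambda$ is $(0,\dots,M)$ with $j$ omitted.

Next, expand $1/P_k$ in partial fractions and use $\int_0^\infty z^s(z+v)^{-1}dz=-\pi v^s/\sin\pi s$ for $-1<s<0$. With $v_i=p^{a_i^{(k)}}$, this gives
\[
B_s^{(k)}=\frac{(-1)^M\pi}{\sin\pi s}\sum_i\frac{v_i^s}{\prod_{l\ne i}(v_i-v_l)}
=\frac{(-1)^M\pi}{\sin\pi s}\,S_{(0,\dots,M-2,s)}(a^{(k)}).
\]
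By analyticity this holds for all non-integer $s\in(-1,M-1)$.

In both cases the map $\lambda\mapsto\lambda^+$ raises $M$ and the index by one. So \eqref{eq:step} gives
\[
\E\big[A_j^{(k)}\,\big|\,a^{(k-1)}\big]=\frac{\kappa(M)}{\kappa(j)}A_{j+1}^{(k-1)},\qquad
\E\big[B_s^{(k)}\,\big|\,a^{(k-1)}\big]=\frac{\kappa(s)}{\kappa(M-1)}B_{s+1}^{(k-1)}.
\]
Iterate $k$ times and let $s\to j$.
\end{proof}

\section{The limit shape}\label{sec:shape}

\subsection{Concentration}
Define
\[
f_0(\zeta)=\int_0^1\log\big(e^\zeta+e^{\beta\al(\sigma)}\big)d\sigma,\qquad
g(s)=\inf_{\zeta\in\R}\big(f_0(\zeta)-s\zeta\big).
\]
The function $f_0$ is smooth, $f_0''>0$, and $f_0'$ increases from $0$ to $1$. Hence $g$ is continuous on $[0,1]$ and smooth inside, with $g'(f_0'(\eta))=-\eta$. We also set
\[
c(\xi)=\frac{1+\gamma\xi}{1-\xi},\qquad \ell(\sigma)=\log\big|c(e^{-\beta\sigma})\big|,
\]
and, for $s,y\ge0$ with $s+y\le1$,
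\[
G(s,y)=g(s+y)+\int_{1-y}^1\ell-\int_s^{s+y}\ell,\qquad
f_y(\zeta)=\max_{0\le s\le1-y}\big(s\zeta+G(s,y)\big).
\]

\begin{thm}\label{thm:lln}
For each $y\in(0,1)$ there is a density $0\le\rho_y\le1$ on $[0,\mu]$, of mass $1-y$, with
\begin{equation}\label{eq:potential}
f_y(\zeta)=\int\log\big(e^\zeta+e^{\beta u}\big)\rho_y(u)\,du .
\end{equation}
The rescaled height function converges uniformly, in probability, to $H(x,y)=\int_x^\infty\rho_y$.
\end{thm}

\begin{proof}
Let $\Lambda_j=\inf_{z>0}z^{-j}P_0(z)$. Splitting the integral at $z=1$ for the second bound, we have
\[
A_j^{(0)}\le\Lambda_j,\qquad B_j^{(0)}\le\Lambda_j^{-1}+\Lambda_{j+2}^{-1}.
\]
The functions $u\mapsto\log(e^\zeta+e^{\beta u})$ are all $|\beta|$-Lipschitz, so $N^{-1}\log P_0(e^\zeta)\to f_0(\zeta)$ uniformly on $\R$. Therefore $N^{-1}\log\Lambda_j=g(j/N)+o(1)$, uniformly in $j$.

Take $k=\lfloor ny\rfloor$. All the $\kappa(j)$ have the same sign, and $N^{-1}\log|K(j)|$ is a Riemann sum equal to $\int_{j/N}^{(j+k)/N}\ell+o(1)$. The error is uniform in $j$ because $\ell(\sigma)+\log\sigma$ is continuous at $0$. Theorem~\ref{thm:averages} now gives, uniformly in $j$,
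\[
\E A_j^{(k)}\le e^{NG(j/N,\,k/N)+o(N)},\qquad
\E B_j^{(k)}\le e^{-NG(j/N,\,k/N)+o(N)} .
\]
Multiply the first bound by $e^{j\zeta}$ and sum over $j$. For the second, note that $P_k$ increases on $(0,\infty)$, so that $1/P_k(z)\le(j+1)z^{-j-1}B_j^{(k)}$, and let $j/N$ tend to a maximizer in the definition of $f_y(\zeta)$. We obtain
\[
\E P_k(e^\zeta)\le e^{Nf_y(\zeta)+o(N)},\qquad
\E\frac1{P_k(e^\zeta)}\le e^{-Nf_y(\zeta)+o(N)} .
\]
By Markov's inequality, for every $\delta>0$,
\[
\mathbb P\big(|N^{-1}\log P_k(e^\zeta)-f_y(\zeta)|>\delta\big)\le e^{-\delta N+o(N)} .
\]

Realize the models for all $n$ on one probability space. By the Borel--Cantelli lemma, almost surely $N^{-1}\log P_k(e^\zeta)\to f_y(\zeta)$ for all rational $\zeta$. Consider any weak limit point of the measures $N^{-1}\sum_i\delta_{a_i^{(k)}/n}$ on $[0,\mu]$. It has mass $1-y$, and it has density at most $1$ because the $a_i^{(k)}$ are distinct integers. It satisfies \eqref{eq:potential} for rational $\zeta$, hence for all $\zeta$. This determines it, since the derivative of \eqref{eq:potential} in $e^\zeta$ is a Stieltjes transform. So the measures converge and the rescaled heights converge pointwise. The Lipschitz property of $H_n$ makes the convergence uniform.
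\end{proof}

\subsection{Transport from the boundary}
Let $\HH$ be the open upper half-plane. To treat both signs of $\beta$ together, set
\[
w=\xx^\eps,\qquad R=Y^\eps=e^{|\beta|y},\qquad C(\xi)=\frac{1+\gamma^\eps\xi}{1-\xi}.
\]
The map $C$ sends $\HH$ onto $\HH$. We have $c(\xi)=C(\xi)$ if $\eps=1$, and $c(\xi)=-\gamma C(1/\xi)$ if $\eps=-1$. Define $r_y(e^{\beta u})=\rho_y(u)$, with $r_y=0$ on $(-\infty,0]$, and
\begin{equation}\label{eq:w}
\log w_y(z)=-|\beta|\int\frac{z\,\rho_y(u)\,du}{z-e^{\beta u}}=\int\Big(\frac1{v-z}-\frac1v\Big)r_y(v)\,dv .
\end{equation}
Then $w_0=w$. The argument of $w_y$ is the Poisson integral of $\pi r_y$, so $w_y$ maps $\HH$ into $\HH$. On the negative axis, $w_y(-e^\zeta)=e^{-|\beta|f_y'(\zeta)}$. In particular $w$ increases from $e^{-|\beta|}$ to $1$ on $(-\infty,0)$, and there is a unique $t_y<0$ with $R\,w(t_y)=1$.

\begin{prop}\label{prop:transport}
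Let $0<y<1$. There is a bijection $z\mapsto t$ from $(-\infty,0)$ onto $(-\infty,t_y)$ such that
\begin{equation}\label{eq:transport}
w_y(z)=R\,w(t),\qquad z\,C(w_y(z))=t\,C(w(t)).
\end{equation}
Moreover, for $z=-e^\zeta$, the sum $\partial_yf_y(\zeta)+\log\big(-z\,C(w_y(z))\big)$ depends only on $y$.
\end{prop}

\begin{proof}
Let $s$ be a maximizer for $f_y(\zeta)$. The line $\zeta'\mapsto s\zeta'+G(s,y)$ lies below the smooth function $f_y$ and touches it at $\zeta$. Hence $s=f_y'(\zeta)$. So $s$ is unique and, by \eqref{eq:potential}, it increases through $(0,1-y)$ with $\zeta$.

Define $t=-e^\eta$ by $f_0'(\eta)=s+y$. This is the first equation of \eqref{eq:transport}. The condition $\zeta+\partial_sG=0$ reads $\zeta+\ell(s)=\eta+\ell(s+y)$, which is the second. Finally, as the maximizer is unique and interior,
\[
\partial_yf_y(\zeta)=\partial_yG(s,y)=\ell(1-y)-\eta-\ell(s+y)=\ell(1-y)-\zeta-\ell(s).\qedhere
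\]
\end{proof}

\subsection{The slope}
We use Fatou's theorem \cite{Gar}: an analytic function on $\HH$ with bounded imaginary part has finite vertical limits at almost every real point, and its imaginary part is the Poisson integral of its boundary values. Apply it to $\log w_y$ and $\log C(w_y)$. For almost every $x$, the limit $\xi=w_y(X+i0)$ exists, and both $\xi$ and $C(\xi)$ are finite and nonzero. We take their arguments in $[0,\pi]$.

\begin{prop}\label{prop:slope}
For almost every $(x,y)$,
\[
-\pi\,\partial_xH=\arg\xi,\qquad
-\pi\,\partial_yH=\begin{cases}\arg C(\xi)&\text{if }\eps=1,\\ \pi-\arg C(\xi)&\text{if }\eps=-1.\end{cases}
\]
Thus the slope lies in $(0,1)^2$ if $\xi\in\HH$, and is frozen if $\xi$ is real.
\end{prop}

\begin{proof}
The first formula follows from \eqref{eq:w}. For the second, let $V_y(z)=\int\log(e^{\beta u}-z)\rho_y(u)\,du$. For $0<y_1<y_2<1$ and $z<0$, Proposition~\ref{prop:transport} gives
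\[
V_{y_2}(z)-V_{y_1}(z)=\text{real constant}-\int_{y_1}^{y_2}\big(\log(-z)+\log C(w_y(z))\big)\,dy .
\]
This identity continues analytically to $\HH$. Take imaginary parts and let $z\to X$ vertically. For almost every $x$, the right side tends to $\int_{y_1}^{y_2}(\pi-\arg C(\xi))\,dy$, by the theorems of Fubini and of dominated convergence. On the left, $\im V_y$ tends to $-\pi(1-y-H(x,y))$ if $\eps=1$, and to $-\pi H(x,y)$ if $\eps=-1$. Differentiating in $y_2$ gives the result.
\end{proof}

\section{The arctic curve}\label{sec:arctic}

\subsection{The liquid region}
The tangent curves of \cite[Section 5.2]{DFG} have the equation
\[
\mathcal F_t(X,Y):=X\big(1-\xx(t)\big)\big(1+\gamma\xx(t)Y\big)-t\big(1+\gamma\xx(t)\big)\big(1-\xx(t)Y\big)=0 .
\]
For $t\in\HH$ this is equivalent to
\[
X=Z_y(t):=\frac{t\,C(w(t))}{C(R\,w(t))},
\]
which is the relation \eqref{eq:transport} with $z=X$. For $\xi\in\HH$, put $\Theta(\xi,R)=\arg C(R\xi)-\arg C(\xi)$. Then
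\begin{equation}\label{eq:Theta}
\partial_R\Theta=\im\xi\,\Big(\frac{\gamma^\eps}{|1+\gamma^\eps R\xi|^2}+\frac1{|1-R\xi|^2}\Big)>0,
\end{equation}
so $0<\Theta<\pi$ for $R>1$. The harmonic function
\[
\theta_y(t)=\arg t-\Theta(w(t),R)\in(-\pi,\pi)
\]
is an argument of $Z_y(t)$.

We use the maximum principle in the following form \cite[Theorem 3.6.9]{Ran}. If a bounded harmonic function on a subdomain of $\HH$ has $\limsup\le0$ at all but finitely many boundary points, then it is $\le0$.

\begin{lemma}\label{lem:roots}
Let $0<y<1$ and $X>0$.
\begin{enumerate}
\item[(i)] If $Z_y(t)=X$ with $t\in\HH$, then $w_y(X+i0)=R\,w(t)$.
\item[(ii)] If $w_y(X+i0)$ exists and lies in $\HH$, then $Z_y(t)=X$ for some $t\in\HH$.
\item[(iii)] Each $t\in\HH$ satisfies $\theta_{y'}(t)=0$ for exactly one $y'\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\theta_y$ tends to $\pi$ on $I=(-\infty,t_y)$, tends to $0$ on $(t_y,0)$, and has $\limsup\le0$ on $(0,\infty)$. By the maximum principle, every component of $\Omega=\{\theta_y>0\}$ has a boundary point in $I$. Since $\Omega$ contains a half-disc around each point of $I$, it is connected. The function $Z_y$ maps $\Omega$ into $\HH$. Therefore the identity $w_y\circ Z_y=R\,w$, which holds on $I$ by \eqref{eq:transport}, extends to $\Omega$.

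Now $Z_y$ is nonconstant, hence open. So every $z\in\HH$ near $X$ equals $Z_y(t')$ for some $t'$ near $t$. Necessarily $t'\in\Omega$, and thus $w_y(z)=R\,w(t')\to R\,w(t)$.

(ii) Let $\tau(z)=z\,C(w_y(z))/C(w_y(z)/R)$. By \eqref{eq:transport}, $\tau$ is nonconstant and $w\circ\tau=w_y/R$ on the negative axis. On $\HH$, its argument $\arg z+\Theta(w_y(z)/R,R)$ is positive, and has $\limsup\le\pi$ on both half-axes. So $\tau$ maps $\HH$ into $\HH$, and $w\circ\tau=w_y/R$ on $\HH$.

If $w_y(z)\to\xi\in\HH$ as $z\to X$, then $\tau(z)\to t=X\,C(\xi)/C(\xi/R)$. This point has argument $\Theta(\xi/R,R)$, so it lies in $\HH$. Hence $w(t)=\xi/R$ and $Z_y(t)=X$.

(iii) By \eqref{eq:Theta}, $\theta_{y'}(t)$ decreases strictly in $y'$, starting from $\arg t>0$. It remains to show that $\theta_1<0$. This function has $\limsup\le0$ on both half-axes, so otherwise it vanishes identically and $Z_1$ is a constant $X_1>0$. Then $\Psi(\xi)=X_1C(e^{|\beta|}\xi)/C(\xi)$ maps $\HH$ into $\HH$, and $\Psi\circ w=\mathrm{id}$. By the Schwarz--Pick lemma, $\Psi$ is a M\"obius map. This contradicts $\Psi(0)=\Psi(\infty)$.
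\end{proof}

By (iii), each $t\in\HH$ determines exactly one point $\Phi(t)=(x,y)$ of $\R\times(0,1)$ with $\mathcal F_t(X,Y)=0$. It depends continuously on $t$.

\begin{thm}\label{thm:liquid}
The map $\Phi$ is a homeomorphism from $\HH$ onto $\LL$, and the slope is frozen almost everywhere outside $\LL$. In particular, $\partial\LL$ is the set of limit points of $\Phi(t)$ as $t$ approaches $\R\cup\{\infty\}$.
\end{thm}

\begin{proof}
If $\Phi(t)=(x,y)$, then Lemma~\ref{lem:roots}(i) gives
\begin{equation}\label{eq:inverse}
t=X\,C(\xi)/C(\xi/R),\qquad \xi=w_y(X+i0)=R\,w(t).
\end{equation}
So $\Phi$ is injective. By Hurwitz's theorem, a root $t\in\HH$ of $Z_y(t)=X$ persists under small changes of $(x,y)$. Hence $\Phi(\HH)$ is open and $\Phi^{-1}$ is continuous.

By Proposition~\ref{prop:slope} and \eqref{eq:inverse}, $H$ is $C^1$ on $\Phi(\HH)$ with slope in $(0,1)^2$, so $\Phi(\HH)\subset\LL$. By the same proposition and Lemma~\ref{lem:roots}(ii), the slope is frozen almost everywhere outside $\Phi(\HH)$.

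It follows that any point of $\LL$ is a limit of points $\Phi(t_j)$, whose slopes converge in $(0,1)^2$. The corresponding values $\xi_j$ stay in a compact subset of $\HH$, since near $\R\cup\{\infty\}$ one of $\arg\xi$ and $\arg C(\xi)$ is close to $0$ or $\pi$. By \eqref{eq:inverse}, the $t_j$ also stay in a compact subset of $\HH$. So the point lies in $\Phi(\HH)$.
\end{proof}

Note that $\LL\subset(0,\mu)\times(0,1)$, because $\rho_y$ vanishes outside $[0,\mu]$.

\subsection{The parametrization}
Let $T\subset\R\cup\{\infty\}$ be the set of points across which $\xx$ continues meromorphically from $\HH$ with real values. By \eqref{eq:w}, $T$ consists of $\infty$ and of the points $t$ such that, on each side of $t$, the function $r_0$ is locally almost everywhere equal to $0$ or almost everywhere equal to $1$. So $T$ contains the two half-lines and all the intervals coming from gaps and from minimal slope intervals of $\al$. This is the parameter range used in \cite[Section 5]{DFG}.

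\begin{thm}\label{thm:main}
For $t\in T$, write $\xx=\xx(t)$, $\xx'=\xx'(t)$ and $E=(1-\xx)(1+\gamma\xx)$, and set
\begin{align*}
X(t)&=t-\frac{(1+\gamma)\big(\xx E+t\xx'(1+\gamma\xx^2)\big)-\eps\,\omega}{2\gamma(1-\xx)^2\,\xx'},\\
Y(t)&=\frac{\eps\,\omega-(1-\gamma)\xx E-(1+\gamma)t\xx'(1-\gamma\xx^2)}{2\gamma\xx^2\big(E+(1+\gamma)t\xx'\big)},\\
\omega&=\Big(\big\{(1+\gamma)\xx E+t\xx'\big((1+\gamma\xx)^2-\gamma(1-\xx)^2\big)\big\}^2+4\gamma\,(t\xx'E)^2\Big)^{1/2}.
\end{align*}
These formulas extend continuously to the isolated points where $t=\infty$ or $\xx\in\{0,1,-1/\gamma,\infty\}$. Let $\Gamma(t)=\beta^{-1}(\log X(t),\log Y(t))$.
\begin{enumerate}
\item[(a)] For every $\al$, the curve $\Gamma(T)$ is contained in the arctic curve.
\item[(b)] If $\al$ is regular, every point of the arctic curve above the side $y=0$ lies on $\Gamma(T)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Theorem~\ref{thm:liquid}, it is enough to show that $\Phi(t)\to\Gamma(t_0)$ as $t\to t_0\in T$. Put $h(t)=t\,c(\xx(t))$, so that
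\[
\mathcal F_t/(1-\xx)=\mathcal G_t:=X(1+\gamma\xx Y)-h(1-\xx Y).
\]
At the point $\Phi(t)$ we have $t\,C(w(t))=X\,C(R\,w(t))\in\HH$. Hence both $\eps\xx$ and $\eps h$ map $\HH$ into $\HH$, and they are real on $T$. So they are locally injective at each point of $T$, and $\xx'$, $h'$ have the sign $\eps$ wherever $t,\xx,h$ are finite.

Let $(X,Y)$ be the coordinates of a limit point of $\Phi$ at $t_0$. They are positive and finite because $\LL$ is bounded. Along the approximating sequence, $\mathcal G$ vanishes at both $t$ and $\bar t$, so in the limit it has a double zero at $t_0$. Here we first divide $\mathcal G$ by $\xx$ or $h$ if that function has a pole at $t_0$, and we use the variable $1/t$ if $t_0=\infty$. We check that this condition determines $(X,Y)$.

Suppose first that $\xx$ and $h$ are finite and nonzero at $t_0$. The equations are $\mathcal G=0$ and $(\gamma X+h)\xx'Y=h'(1-\xx Y)$. The first can be written as $(\gamma X+h)\xx Y=h-X$, or as $(\gamma X+h)(1-\xx Y)=(1+\gamma)X$. Eliminating either unknown gives
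\begin{align*}
\gamma\xx'X^2+\big((1+\gamma)\xx h'+(1-\gamma)h\xx'\big)X-h^2\xx'&=0,\\
\gamma\xx^2h'\,Y^2+\big((1+\gamma)h\xx'+(1-\gamma)\xx h'\big)Y-h'&=0 .
\end{align*}
Each quadratic has roots of opposite signs, so $X$ and $Y$ are the positive roots. Both leading coefficients have the sign $\eps$, and both discriminants equal
\[
(1+\gamma)^2(\xx^2h'^2+h^2\xx'^2)+2(1-\gamma^2)\xx\xx'hh'.
\]
For $t_0\neq0$, substitute $(1-\xx)^2h=tE$ and $(1-\xx)^2h'=E+(1+\gamma)t\xx'$. The discriminant becomes $\omega^2/(1-\xx)^4$, and the positive roots become $X(t_0)$ and $Y(t_0)$.

In the remaining cases the double zero gives the following equations:
\[
\begin{array}{lll}
h=0: & \xx Y=-1/\gamma, & \gamma X\xx'Y=h'(1-\xx Y);\\
h=\infty: & \xx Y=1, & (1+\gamma)X(1/h)'+\xx'Y=0;\\
\xx=0: & X=t_0, & (1+\gamma)X\xx'Y=h';\\
\xx=\infty: & X=t_0, & (1+\gamma)X(1/\xx)'+h'Y=0.
\end{array}
\]
The derivatives are nonzero, so in each line the first equation fixes one unknown and the second fixes the other. Thus $\Phi$ has a limit at every point of $T$. This limit is automatically continuous on $T$, which proves (a).

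(b) Let $t_0\notin T$, so that $0<t_0<\infty$. We must show that the height of $\Phi(t)$ tends to $0$ as $t\to t_0$. By regularity, the means of $r_0$ over $[t_0-\delta,t_0]$ and $[t_0,t_0+\delta]$ have limits $r_-$ and $r_+$ as $\delta\downarrow0$. At least one of them is of the form $1/\al'\in(0,1)$, since $t_0\notin T$. Integration by parts in \eqref{eq:w} gives
\[
\arg w(t_0+i\delta)\to\frac\pi2(r_-+r_+)\in(0,\pi),\qquad
|w(t_0+i\delta)|=\delta^{\,r_--r_++o(1)} .
\]

Fix $y\in(0,1)$ and let $U(t)=\Theta(w(t),R)$. By \eqref{eq:Theta}, $U\ge\mathrm{const}\cdot\im w/(1+|w|^2)$ with a positive constant. Since $|r_--r_+|<1$, it follows that $U(t_0+i\delta)/\delta\to\infty$.

The function $U$ is positive, bounded and harmonic. Hence $U(t)/\im t=\int|v-t|^{-2}\varphi(v)\,dv$ for some $\varphi\ge0$. By Fatou's lemma, for every $\delta>0$,
\[
\liminf_{t\to t_0}\frac{U(t)}{\im t}\ge\int\frac{\varphi(v)\,dv}{(v-t_0)^2}\ge\frac{U(t_0+i\delta)}{\delta}.
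\]
So $U(t)/\im t\to\infty$ as $t\to t_0$, whereas $\arg t/\im t\to1/t_0$. Therefore $\theta_y(t)<0$ for $t$ near $t_0$, which means that $\Phi(t)$ has height less than $y$. As $y$ was arbitrary, (b) follows.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The Aztec diamond}
For $\al(\sigma)=\sigma$ and $Q=\qq^2$, we have
\[
\xx(t)=\frac{t-Q}{Q(t-1)},\qquad h(t)=\frac{(Q+\gamma)t-Q(1+\gamma)}{Q-1}.
\]
Here $T=\R\cup\{\infty\}$, so $\Gamma$ is a closed curve and is the whole of $\partial\LL$. The equation $\mathcal G_t=0$ reduces to a quadratic in $t$, and $\LL$ is the part of the unit square where its discriminant is negative.

\subsection{A degenerate boundary}\label{sec:degenerate}
We show that Theorem~\ref{thm:main}(b) can fail when $\al'$ touches $1$ at an isolated point. Similar effects were found for uniform lozenge tilings in \cite{DM2}.

Take $\beta>0$ and $\al'(\sigma)=1+(\sigma-\frac12)^2$, and let $t_0=e^{\beta\al(1/2)}$. Then $T$ is the complement of $J=[1,e^{\beta\mu}]$. The function $w$ extends continuously to the real axis, with values in the Riemann sphere, and $w(t_1)\in\HH\cup\{0,\infty\}$ for $t_1\in J\setminus\{t_0\}$. At such a point $t_1$ the proof of (b) applies, and the formula $X=Z_y(t)$ shows that $\Phi(t)\to(\beta^{-1}\log t_1,0)$. Hence $O=(\al(\frac12),0)$ is a limit point of $\Phi$ at $t_0$.

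On the other hand, $1-r_0(v)=O((v-t_0)^2)$, so $w(t_0)<0$ and $\im w(t_0+i\delta)=O(\delta)$. Choose $\gamma\ne-1/w(t_0)$. By \eqref{eq:Theta}, $\Theta(w(t_0+i\delta),R)=O((R-1)\delta)$ for $R$ near $1$. So the height of $\Phi(t_0+i\delta)$ stays away from $0$. The limit points of $\Phi$ at $t_0$ form a connected subset of the curve $\mathcal F_{t_0}=0$. Therefore $\partial\LL$ contains an arc of this curve rising from $O$.

This arc is not covered by $\Gamma(T)$. Indeed, $\Gamma$ tends to the two lower corners at the ends of $T$, and it avoids $O$, because $\mathcal G_t(t_0,1)\ne0$ for finite $t\in T$ and $\Gamma(\infty)$ has height $1$. For such $\al$, the complete description of the arctic curve is the one given by Theorem~\ref{thm:liquid}.

\section{Discussion and conclusion}\label{sec:conclusion}

\subsection{Comparison with earlier work}
The formulas of Theorem~\ref{thm:main} and the family $\mathcal F_t$ are due to Di Francesco and Guitter \cite{DFG}. There the curves $\mathcal F_t=0$ are the trajectories of a displaced path. Here their equation is the first-order condition for the maximum that defines $f_y$, so no tangency assumption is needed.

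The closest rigorous works are those of Bufetov and Knizel \cite{BK} and of Gorin and Huang \cite{GH}. Both also obtain Gaussian fluctuations, which our bounds do not give. We know of no earlier proof for $\gamma>0$ and $\qq\ne1$.

Several of our ingredients have precedents.
\begin{itemize}
\item Lemma~\ref{lem:row} is a determinantal form of the branching and Pieri rules for Schur functions, which are also the starting point of \cite{BK}.
\item The passage from the growth of the coefficients of a real-rooted polynomial to its zeros by a Legendre transform is developed in \cite{HK,JKM}. Average characteristic polynomials are linked to laws of large numbers in \cite{Har}.
\item Parametrizing the liquid region by a non-real root follows \cite{KO,Pet,DM1}, and Lemma~\ref{lem:roots} is modeled on the subordination analysis of \cite{Bia}.
\end{itemize}
The simplification comes from pairing the coefficients of $P_k$ with the moments of $1/P_k$. Both are positive and have exact averages, so two upper bounds suffice to identify the limit and to prove concentration.

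\subsection{Scope}
As in \cite{BK,GH}, freezing is understood at the level of the limit shape, so a vanishing fraction of exceptional dominoes is allowed. We have worked with $\gamma>0$ and $\qq\ne1$, the range in which \cite[Theorem 5.4]{DFG} is stated. The cases $\gamma=0$ and $\qq=1$ appear there as limits of the formula and are not treated here.

\end{document}
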